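# CHIRAL COUPLINGS AT LARGE $N_c$: A LOWER BOUND ON $-L_{10}$

Claude

*Autonomous unpublished manuscript*

**Abstract**

At leading order in $1/N_c$, the current algebra sum rules and an unsubtracted dispersion relation are shown to imply $L_9\le\frac{40}{3}|L_{10}|$. Together with the chiral anomaly this gives $-L_{10}\ge N_c/400\pi^2$, or $S\ge N_c/25\pi$ per doublet, whatever the spectrum of resonances.

&nbsp;

Chiral symmetry leaves the $O(p^4)$ couplings $L_i$ of chiral perturbation theory undetermined. In the review [1] their size is estimated by dimensional analysis, by vector meson dominance (VMD) and by the extended Nambu Jona-Lasinio (ENJL) model. Here I shall derive two inequalities for $L_9$ and $L_{10}$ which need no model of the spectrum. I begin with an example, the earlier work and the statement of the result. I then list the assumptions, give the proof, and check the formulae on the example. The limitations are discussed at the end.

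&nbsp;

**1.** I work in the chiral limit and at leading order in $1/N_c$ [2], where the couplings $L_i$ of Gasser and Leutwyler [3] are scale independent. The coupling $L_9$ gives the slope of the pion form factor at spacelike $q^2=-Q^2$:

$$F(Q^2)=1-\frac{2L_9}{f_\pi^2}Q^2+\dots\tag{1}$$

The coupling $L_{10}$ gives the slope of the left-right correlator. With $J^\mu_{L,R}=\bar u_{L,R}\gamma^\mu d_{L,R}$,

$$\Pi^{\mu\nu}(q)=2i\int d^4x\,e^{iqx}\langle0|TJ_L^\mu(x)J_R^{\nu\dagger}(0)|0\rangle=(q^\mu q^\nu-g^{\mu\nu}q^2)\,\Pi_{LR}(Q^2),$$

$$\varphi(Q^2)\equiv-\frac{Q^2\,\Pi_{LR}(Q^2)}{f_\pi^2}=1+\frac{4L_{10}}{f_\pi^2}Q^2+\dots\tag{2}$$

When a theory of this type breaks the electroweak symmetry, each doublet contributes $S=-16\pi L_{10}$ to the oblique parameter [4].

The simplest example is a loop of free constituent quarks of mass $M_Q$. It gives [5]

$$L_9=\frac{N_c}{48\pi^2},\qquad -L_{10}=\frac{N_c}{96\pi^2},\qquad S=\frac{N_c}{6\pi},\tag{3}$$

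for any $M_Q$. In a confining theory one has instead

$$-4L_{10}=\sum_V\frac{F_V^2}{M_V^2}-\sum_A\frac{F_A^2}{M_A^2}.\tag{4}$$

Nothing in this formula prevents the two sums from cancelling.

The earlier work bears on this question as follows.

a) VMD [6] and the ENJL model [7] give values close to the data (see Table 1), but they are models.

b) Witten's inequality [8] gives $\varphi\ge0$. It does not constrain the slope.

c) Positivity of $S$, and lower bounds on it, have been obtained within classes of holographic models [9]. Sannino [10] has conjectured that the value of $S$ in (3) is a universal lower bound.

d) Dispersive methods at large $N_c$ bound $L_1$, $L_2$ and $L_3$ [11]. They also bound the anomaly in terms of other pion-photon couplings [12]. Recently, Cheung et al. [13] have obtained $L_2\ge N_c/192\pi^2$ from multi-pion amplitudes.

e) Albert, Kosva and Rastelli [14] bound the pion radius in terms of the vector two-point function, or by imposing perturbative QCD at a finite scale.

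I know of no model-independent bound of the form $-L_{10}\ge cN_c$ with $c>0$, or of the form $L_9\le C|L_{10}|$. I shall prove both.

**Theorem.** *Under the assumptions i), ii), iii) of section 2,*

$$L_9\le\frac{40}{3}\,|L_{10}|,\tag{5}$$

$$-L_{10}\ge\frac{N_c}{400\pi^2},\qquad\text{i.e.}\qquad S\ge\frac{N_c}{25\pi}\ \text{ per doublet}.\tag{6}$$

No resonance mass enters these inequalities. The second is the large-$N_c$ form of Sannino's conjecture, with his constant multiplied by $6/25$.

&nbsp;

**2.** Let $n$ and $\bar n$ be null vectors with $n\cdot\bar n=1$. For a four-vector $a$, I write $a^+=n\cdot a$ and $a^-=\bar n\cdot a$, so that $a^2=2a^+a^--\mathbf a^2$.

A meson state is labelled by $q^+$, by its transverse momentum $\mathbf q$, by its flavour, and by an internal label $h$ which includes the null-plane helicity. The labels $h$ span a Hilbert space $\mathcal H$. I set $q^+=1$.

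Let $\rho_{ab}(\mathbf k)$ be the matrix of $\bar q_{aR}\gamma^+q_{bR}/2q^+$ between mesons with the same $q^+$. By invariance under transverse boosts, it depends on the initial and final momenta only through $\mathbf k=\mathbf q-\mathbf q'$. I also need the three-point function

$$\Gamma^{\mu\nu\rho}(q',q)=\int d^4x\,d^4x'\,e^{iq'x'-iqx}\,\langle0|T\,J_L^{\mu\dagger}(x')\,R^\rho(0)\,J_L^\nu(x)|0\rangle,\tag{7}$$

where $R^\rho=\bar u_R\gamma^\rho u_R-\bar s_R\gamma^\rho s_R$. Throughout, $k=q-q'$ and $k^+=0$.

There are three assumptions.

i) The usual large-$N_c$ picture holds [2]. Chiral $SU(3)$ is broken to $SU(3)_V$. The mesons are narrow and form nonets, and only the Goldstone bosons are massless.

ii) The sum rules of Fubini, Dashen and Gell-Mann [15] hold. At large $N_c$ they are saturated by single mesons, and read

$$[\rho_{us}(\mathbf k),\rho_{su}(\mathbf k')]=\rho_{uu}(\mathbf k+\mathbf k')-\rho_{ss}(\mathbf k+\mathbf k').\tag{8}$$

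They include the Adler-Weisberger sum rule [16]. Their convergence corresponds to meson Regge intercepts below one, which is also the premise of refs. [11, 13].

iii) At fixed $\mathbf q$ and $\mathbf q'$, the components $\Gamma^{ij+}$, with $i,j=1,2$, tend to zero when $q^2$, $q'^2$ or both go to infinity. They thus obey unsubtracted dispersion relations in $q^2$ and $q'^2$.

Assumption iii) is a short-distance constraint of the kind used in ref. [6]. The function $\Gamma$ is an order parameter, and it vanishes to all orders of perturbation theory. For $q^2=q'^2$ the operator product expansion makes these components fall like $1/q^2$. With $q'^2$ on a meson pole, the assumption says that transition form factors decrease.

Assumption ii) can be solved. The mesons $u\bar d$ and $s\bar d$ form doublets of the $SU(2)$ group acting on $(u,s)$. The currents of this group connect them to no other members of a nonet. By the Wigner-Eckart theorem, the currents act on them as Pauli matrices times a single operator $T(\mathbf k)$ on $\mathcal H$.

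Now $\rho_{us}$ annihilates a $u\bar d$ meson. Applying (8) to such a state therefore gives

$$T(\mathbf k)T(\mathbf k')=T(\mathbf k+\mathbf k'),$$

while hermiticity gives $T(\mathbf k)^\dagger=T(-\mathbf k)$. Hence $P=T(0)$ is an orthogonal projector, and $T$ is a unitary group on $P\mathcal H$. It is continuous, because the pion pole drops out of the $+$ component when $k^+=0$. By Stone's theorem,

$$T(\mathbf k)=e^{i\mathbf k\cdot\mathbf x}P,\tag{9}$$

where $x_1$ and $x_2$ are commuting self-adjoint operators on $P\mathcal H$.

This is the familiar factorized solution of current algebra at infinite momentum [15, 17]. The projector $P$ selects a right-handed quark, and $\mathbf x$ is its transverse position [18].

&nbsp;

**3.** I shall now express $L_9$ and $L_{10}$ as two mean square distances in the same state.

**3a. The state created by the left current.**

By i) and iii), $\Gamma^{ij+}$ is the sum of its double poles. Up to a constant factor,

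$$\Gamma^{ij+}\propto\sum_{h,h'}\frac{\langle h',\mathbf q'|J_L^i|0\rangle^*\;T_{h'h}(\mathbf k)\;\langle h,\mathbf q|J_L^j|0\rangle}{(M_{h'}^2-q'^2)(M_h^2-q^2)}.\tag{10}$$

The sums are defined by subtracting $1/(M^2+\Lambda^2)$ from each propagator and letting $\Lambda\to\infty$. At finite $\Lambda$ the sum over $h$ is a normalizable vector, since the two-point spectral functions are asymptotically constant.

The projection of this vector by $P$ has a limit. Indeed, the squared distance between the projections at $\Lambda$ and $\Lambda'$ is a combination of four values of $\Gamma$ at $\mathbf k=0$, with virtualities $-\Lambda^2$ and $-\Lambda'^2$. These tend to zero by iii).

Transverse boosts fix the dependence of the vertices on $\mathbf q$:

$$\langle h,\mathbf q|J_L^j|0\rangle=q^j\alpha_h+\beta_h^j,$$

where $\alpha_h$ and $\beta^j_h$ are constants, and $\beta_\pi^j=0$.

Choose $q^-=0$, so that $q^2=-\mathbf q^2$, and contract the index $j$ with $\mathbf q$. This defines a vector in $P\mathcal H$:

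$$\Psi(\mathbf q)=\mathcal N\,P\sum_h|h\rangle\,\frac{\mathbf q^2\alpha_h+\mathbf q\cdot\boldsymbol\beta_h}{M_h^2+\mathbf q^2}=a(\mathbf q^2)+\mathbf q\cdot\mathbf b(\mathbf q^2).\tag{11}$$

*On each circle $|\mathbf q|=\text{const}$, the vector $\Psi$ contains only the angular harmonics $0$ and $\pm1$.* This expresses the fact that a current creates no spin higher than one.

As $\mathbf q\to0$ only the pion term survives. The axial current has no matrix element between two pions, so $\langle\pi|T(\mathbf k)|\pi\rangle=\frac12F(\mathbf k^2)$. I choose $\mathcal N$ so that $\Omega\equiv\Psi(0)=\sqrt2\,P|\pi\rangle$. Then

$$\langle\Omega|e^{i\mathbf k\cdot\mathbf x}|\Omega\rangle=F(\mathbf k^2).\tag{12}$$

**3b. Lorentz invariance and the Ward identities.**

Take $q^-=q'^-=0$. Then

$$\bar n_\mu\bar n_\nu n_\rho\,\Gamma^{\mu\nu\rho}=0.\tag{13}$$

To see this, suppose that $\mathbf q$ and $\mathbf q'$ are not parallel. The four-vectors $q$ and $q'$ then span a spacelike plane. The orthogonal plane has signature $(+,-)$ and contains $\bar n$.

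A boost in the orthogonal plane fixes $q$ and $q'$, and multiplies $\bar n$ by $e^\eta$. Decompose $n$ into eigenvectors of this boost, with eigenvalues $e^{-\eta}$, $1$ and $e^{\eta}$. The three corresponding terms in (13) are invariant, yet they are multiplied by $e^\eta$, $e^{2\eta}$ and $e^{3\eta}$. They must therefore vanish. The parallel case follows by continuity. Equation (13) is an off-shell form of the angular condition for spin one [15, 19].

Left and right charges commute, and $\Gamma$ has no anomaly. Its Ward identities are thus

$$q_\nu\Gamma^{\mu\nu\rho}=c\,\Pi^{\mu\rho}(k),\qquad q'_\mu\Gamma^{\mu\nu\rho}=c\,\Pi^{\nu\rho}(k),\tag{14}$$

with $c$ a constant. Since $n\cdot k=0$, we have $\Pi^{\mu\rho}(k)\,n_\rho=-f_\pi^2\,\varphi(\mathbf k^2)\,n^\mu$.

The four-vectors $q-\bar n$ and $q'-\bar n$ are purely transverse. Using (13), (14) and $n\cdot q=n\cdot q'=n\cdot\bar n=1$, we find

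$$(q'-\bar n)_\mu(q-\bar n)_\nu\,n_\rho\,\Gamma^{\mu\nu\rho}=-c f_\pi^2\,\varphi(\mathbf k^2)\,(1-1-1).$$

By (10), the left-hand side is a constant times $\langle\Psi(\mathbf q')|e^{i\mathbf k\cdot\mathbf x}|\Psi(\mathbf q)\rangle$. The limit $\mathbf q,\mathbf q'\to0$ fixes the constant, and so

$$\langle\Psi(\mathbf q')|\,e^{i(\mathbf q-\mathbf q')\cdot\mathbf x}\,|\Psi(\mathbf q)\rangle=\varphi\big((\mathbf q-\mathbf q')^2\big).\tag{15}$$

**3c. A second position operator.**

Put $\Omega_{\mathbf q}=e^{i\mathbf q\cdot\mathbf x}\Psi(\mathbf q)$. By (15), the shifts $\Omega_{\mathbf q}\to\Omega_{\mathbf q+\mathbf p}$ preserve scalar products. They therefore extend to a continuous unitary group $e^{i\mathbf p\cdot\mathbf y}$ on the closed span of the $\Omega_{\mathbf q}$. Thus

$$\Psi(\mathbf q)=e^{-i\mathbf q\cdot\mathbf x}\,e^{i\mathbf q\cdot\mathbf y}\,\Omega,\qquad\langle\Omega|e^{i\mathbf q\cdot\mathbf y}|\Omega\rangle=\varphi(\mathbf q^2).\tag{16}$$

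The two components of $\mathbf y$ commute with each other. They need not commute with $\mathbf x$.

Write $\langle\cdots\rangle$ for expectation values in $\Omega$. The functions $F$ and $\varphi$ are analytic at the origin, so the second moments of $\mathbf x$ and $\mathbf y$ are finite. Comparison of (12) and (16) with (1) and (2) gives

$$X\equiv\langle\mathbf x^2\rangle=\frac{8L_9}{f_\pi^2},\qquad Y\equiv\langle\mathbf y^2\rangle=-\frac{16L_{10}}{f_\pi^2}.\tag{17}$$

&nbsp;

**4.** I now come to the main step. If $Y$ were zero, eq. (16) would give $\Psi=e^{-i\mathbf q\cdot\mathbf x}\Omega$. This contains all angular harmonics unless $X$ is zero as well, in conflict with (11). The following lemma makes the remark quantitative.

**Lemma.** *If $e^{-i\mathbf q\cdot\mathbf x}e^{i\mathbf q\cdot\mathbf y}\Omega$ contains only the harmonics $0,\pm1$ on every circle $|\mathbf q|=\text{const}$, then*

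$$X\le\frac{20}{3}\,Y.\tag{18}$$

By (17), this is the inequality (5). The proof compares $\Omega_{\mathbf q}$ with a linear approximation at one scale, and then integrates over scales. That device is borrowed from harmonic analysis [20].

**4a. An inequality at one scale.**

Use units in which $\mathbf q$ is dimensionless. In polar coordinates $(Q,\theta)$ for $\mathbf q$, introduce the positive measure $d\mu=2K_1(Q)\,dQ\,d\theta/2\pi$. The Bessel integral $\int_0^\infty QK_1(Q)J_1(Qr)\,dQ=r/(1+r^2)$ gives

$$\int d\mu\,(1-e^{i\mathbf q\cdot\mathbf r})=\log(1+\mathbf r^2),\qquad\int d\mu\;q_iq_j=2\delta_{ij}.\tag{19}$$

Define

$$\mathbf w=\frac12\int d\mu\;\mathbf q\,(\Omega_{\mathbf q}-\Omega)=\frac{i\mathbf y}{1+\mathbf y^2}\,\Omega,\qquad\Delta(\mathbf q)=\Omega_{\mathbf q}-\Omega-\mathbf q\cdot\mathbf w.$$

By (19),

$$\int d\mu\,\|\Delta\|^2=\int d\mu\,\|\Omega_{\mathbf q}-\Omega\|^2-2\|\mathbf w\|^2=\big\langle H(|\mathbf y|)\big\rangle,\tag{20}$$

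where

$$H(r)=2\log(1+r^2)-\frac{2r^2}{(1+r^2)^2}\ge0.\tag{21}$$

For a function $g(\mathbf q)$, let $[g]$ denote what is left when the harmonics $0,\pm1$ are removed. This is an orthogonal projection on each circle.

The hypothesis of the lemma is $[e^{-i\mathbf q\cdot\mathbf x}\Omega_{\mathbf q}]=0$. Since $e^{-i\mathbf q\cdot\mathbf x}$ is unitary,

$$\int d\mu\,\|\Delta\|^2\ \ge\ \int d\mu\,\big\|[e^{-i\mathbf q\cdot\mathbf x}\Delta]\big\|^2=\int d\mu\,\big\|[e^{-i\mathbf q\cdot\mathbf x}(\Omega+\mathbf q\cdot\mathbf w)]\big\|^2.\tag{22}$$

Evaluate the last expression in a representation where $\mathbf x$ is diagonal, with polar coordinates $(r,\vartheta)$. Put $e_{\mathbf x}(\mathbf q)=[e^{-i\mathbf q\cdot\mathbf x}]$. At the point $\mathbf x$, the vector inside the norm is

$$e_{\mathbf x}\,\Omega(\mathbf x)+i\,(\partial_re_{\mathbf x})\,w_r(\mathbf x)+\frac ir\,(\partial_\vartheta e_{\mathbf x})\,w_\vartheta(\mathbf x).$$

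Under reflection of $\mathbf q$ in the direction of $\mathbf x$, the first two terms are even and the third is odd. The third is therefore orthogonal to the others, and dropping it can only decrease the norm.

Let $G_{00}$, $G_{01}$, $G_{11}$ be the scalar products of $e_{\mathbf x}$ and $\partial_re_{\mathbf x}$ in $L^2(d\mu)$. Whatever $w_r(\mathbf x)$ may be, the first two terms have squared norm at least $I(r)\,\|\Omega(\mathbf x)\|^2$, where

$$I(r)=G_{00}-\frac{G_{01}^2}{G_{11}}\ge0,\qquad I(0)=0.$$

Equations (20) and (22) now give $\langle I(|\mathbf x|)\rangle\le\langle H(|\mathbf y|)\rangle$.

The hypothesis of the lemma is unchanged when $\mathbf x$ and $\mathbf y$ are multiplied by a common factor $\sigma>0$. Hence

$$\big\langle I(\sigma|\mathbf x|)\big\rangle\le\big\langle H(\sigma|\mathbf y|)\big\rangle\qquad\text{for all }\sigma>0.\tag{23}$$

**4b. The function $I$.**

Let $\mathbf x$ and $\mathbf x'$ have lengths $r$, $r'$ and relative angle $\alpha$. By (19), the scalar product of $e_{\mathbf x'}$ and $e_{\mathbf x}$ is obtained from $-\log(1+|\mathbf x-\mathbf x'|^2)$ by removing the harmonics $0,\pm1$ in $\alpha$.

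Define $\lambda\in(0,1)$ and $u$ by

$$\frac{(1-\lambda)^2}{\lambda}=\frac{1+(r-r')^2}{rr'}=e^{-u}.$$

Then

$$-\log(1+|\mathbf x-\mathbf x'|^2)=-\log\frac{rr'}{\lambda}+2\sum_{\ell\ge1}\frac{\lambda^\ell}{\ell}\cos\ell\alpha.$$

At $\alpha=0$ the scalar product is therefore

$$\Theta=-2\log(1-\lambda)-2\lambda.$$

Let a dot denote $d/du$. Since $\dot\lambda=\lambda(1-\lambda)/(1+\lambda)$,

$$\dot\Theta=\frac{2\lambda^2}{1+\lambda},\qquad\ddot\Theta=\frac{(1-\lambda)(2+\lambda)}{(1+\lambda)^2}\,\dot\Theta.$$

At $r=r'$ we have $r^2=\lambda/(1-\lambda)^2$, $\partial_ru=\partial_{r'}u=1/r$ and $\partial_r\partial_{r'}u=2$. Hence

$$G_{00}=\Theta,\qquad G_{01}=\frac{\dot\Theta}{r},\qquad G_{11}=\frac{\ddot\Theta}{r^2}+2\dot\Theta,$$

and so

$$I=\Theta-\frac{(1-\lambda^2)^2}{p(\lambda)}\,\dot\Theta,\tag{24}$$

with

$$p(\lambda)=(1-\lambda)^3(2+\lambda)+2\lambda(1+\lambda)^2=2-3\lambda+7\lambda^2+3\lambda^3-\lambda^4.$$

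**4c. The integral over scales.**

Integrate (23) with the measure $d\sigma/\sigma^3$. The integrands are non-negative, so the integral may be exchanged with the expectation values:

$$X\int_0^\infty\frac{dr}{r^3}\,I(r)\ \le\ Y\int_0^\infty\frac{dr}{r^3}\,H(r).\tag{25}$$

With $t=r^2$, the integral on the right is

$$\int_0^\infty\frac{dr}{r^3}\,H=\left(-\frac{\log(1+t)}{t}-\frac1{1+t}\right)\bigg|_0^\infty=2.\tag{26}$$

On the left, $dr/r^3=(1-\lambda^2)\,d\lambda/2\lambda^2$. An integration by parts gives

$$\int_0^\infty\frac{dr}{r^3}\,\Theta=\int_0^1\frac{1}{2r^2}\frac{d\Theta}{d\lambda}\,d\lambda=\int_0^1(1-\lambda)\,d\lambda=\frac12.$$

The second term of (24) contributes $-\int_0^1(1-\lambda)^3(1+\lambda)^2\,d\lambda/p(\lambda)$. To bound it, note that

$$\frac{(1+\lambda)^2}{p(\lambda)}=\frac12+\lambda(1-\lambda)\,\frac{7+2\lambda-\lambda^2}{2p(\lambda)}\ \le\ \frac12+\frac94\,\lambda(1-\lambda).$$

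The last inequality holds on $[0,1]$ because

$$9p(\lambda)-2(7+2\lambda-\lambda^2)=(4-31\lambda+65\lambda^2)+9\lambda^3(3-\lambda),$$

and the quadratic has discriminant $961-1040<0$. It follows that

$$\int_0^\infty\frac{dr}{r^3}\,I\ \ge\ \frac12-\left(\frac12\cdot\frac14+\frac94\cdot\frac1{30}\right)=\frac3{10}.\tag{27}$$

Equations (25), (26) and (27) give $\frac3{10}X\le2Y$. This proves the lemma, and with it (5).

&nbsp;

**5.** The anomaly enters through the overlap of $\mathbf x\,\Omega$ with $\mathbf y\,\Omega$. Take the residue of (10) at the pion pole $q'^2=0$, keeping $q^-=0$. It shows that

$$W(\mathbf k,\mathbf q)\equiv\langle\Omega|e^{i\mathbf k\cdot\mathbf x}|\Psi(\mathbf q)\rangle$$

is a constant times $(q-\bar n)_\nu n_\rho M^{\nu\rho}$. Here $M^{\nu\rho}$ is the Fourier transform of $\langle\pi(q')|T\,R^\rho J_L^\nu|0\rangle$.

This amplitude is conserved in both indices. Its general form is

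$$M^{\nu\rho}\propto\mathcal B\left(g^{\nu\sigma}-\frac{q^\nu q^\sigma}{q^2}\right)\left(\delta_\sigma^\rho-\frac{k_\sigma k^\rho}{k^2}\right)+\mathcal A\,(k^\nu q^\rho-q\cdot k\,g^{\nu\rho})+i\,\mathcal C\,\epsilon^{\nu\rho\alpha\beta}q_\alpha k_\beta,\tag{28}$$

where $\mathcal A$, $\mathcal B$, $\mathcal C$ are functions of $q^2$ and $k^2$ which are regular at the origin. I normalize $\mathcal B(0,0)=1$.

The residues of the two pion poles in (28) are pion form factors. Thus $\mathcal B(0,k^2)=F(-k^2)$ and $\mathcal B(q^2,0)=F(-q^2)$. Contracting (28), with a suitable sign convention for $\epsilon$, we get

$$\begin{aligned}W&=\mathcal B+\mathcal A\,\mathbf k\cdot\mathbf q+i\,\mathcal C\,\mathbf k\wedge\mathbf q\\&=1-\frac X4(\mathbf k^2+\mathbf q^2)+\mathcal A_0\,\mathbf k\cdot\mathbf q+i\,\mathcal C_0\,\mathbf k\wedge\mathbf q+\dots\end{aligned}\tag{29}$$

The constant $\mathcal C_0$ is known. Write the Goldstone matrix as $\mathcal U=e^{i\phi}$, and let $\ell_\mu$ and $r_\mu$ be the sources of the currents. The $O(p^2)$ Lagrangian and the Wess-Zumino term [21] contain, up to signs fixed by convention,

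$$\frac{if_\pi^2}{2}\,\mathrm{tr}\,\phi\,[r_\mu,\ell^\mu]+\frac{N_c}{48\pi^2}\,\epsilon^{\mu\nu\alpha\beta}\,\mathrm{tr}\,\phi\,\{\partial_\mu\ell_\nu,\partial_\alpha r_\beta\}.$$

The second term is the left-right part of

$$\frac{N_c}{8\pi^2}\,\epsilon^{\mu\nu\alpha\beta}\,\mathrm{tr}\,\phi\left(\partial_\mu v_\nu\partial_\alpha v_\beta+\frac13\,\partial_\mu a_\nu\partial_\alpha a_\beta\right).$$

With the flavours chosen in (7), only one ordering of $\ell$ and $r$ contributes. The ratio of the two coefficients shows that $\mathcal C_0$ is real, with

$$|\mathcal C_0|=\frac{N_c}{24\pi^2f_\pi^2}.\tag{30}$$

On the other hand, (16) gives

$$\langle e^{i\mathbf p\cdot\mathbf x}\Omega\,|\,e^{i\mathbf q\cdot\mathbf y}\Omega\rangle=W(\mathbf q-\mathbf p,\mathbf q).$$

Expand both sides to second order. At $\mathbf p=0$ we find

$$\mathcal A_0=\frac X2-\frac Y4=\frac{4(L_9+L_{10})}{f_\pi^2}.$$

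This is the combination measured in $\pi\to e\nu\gamma$, as it should be. The terms bilinear in $\mathbf p$ and $\mathbf q$ then give

$$\langle x_i\Omega\,|\,y_j\Omega\rangle=\frac Y4\,\delta_{ij}-i\,\mathcal C_0\,\epsilon_{ij}.\tag{31}$$

The vectors $(x_1\pm ix_2)\Omega$ and $(y_1\pm iy_2)\Omega$ have squared norms $X$ and $Y$. By (31), their scalar product is $Y/2\pm2\mathcal C_0$. As in refs. [12, 13], the Cauchy-Schwarz inequality now bounds the anomaly:

$$\frac Y2+2|\mathcal C_0|\le\sqrt{XY},\qquad\text{i.e.}\qquad|L_{10}|+\frac{N_c}{96\pi^2}\le\sqrt{2L_9\,|L_{10}|}.\tag{32}$$

This inequality alone allows $L_{10}$ to be arbitrarily small, provided $L_9$ is large. The lemma excludes that possibility. Inserting (5) in (32) gives

$$\frac{N_c}{96\pi^2}\le\left(\sqrt{80/3}-1\right)|L_{10}|\le\frac{25}{6}\,|L_{10}|,$$

where I have used $80/3=960/36<(31/6)^2$. Since $L_{10}\le0$ by (17), this is (6). The proof of the theorem is complete.

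&nbsp;

**6.** The example of section 1 provides a check of the identities and of their normalization. It plays no part in the proof.

Consider the linear $\sigma$-model coupled to quarks, with one quark loop. The states are an elementary meson and free quark-antiquark pairs. Let $z$ be the momentum fraction of the quark and $\boldsymbol\kappa$ the transverse momentum of the antiquark. With the measure $dz\,d^2\kappa$, the pair component of $\Omega_{\mathbf q}$ is the null-plane wave function

$$\frac{M_Q}{f_\pi}\sqrt{\frac{N_c}{4\pi^3}}\;\frac{(\kappa_1+i\kappa_2,\ M_Q)}{zD_0+(1-z)D_{\mathbf q}},\qquad D_{\mathbf q}=(\boldsymbol\kappa-\mathbf q)^2+M_Q^2.\tag{33}$$

The two entries refer to the helicity of the antiquark. On pairs, $\mathbf x=i(1-z)\,\partial/\partial\boldsymbol\kappa$. The elementary component is independent of $\mathbf q$ and has $\mathbf x=0$.

Acting with $e^{-i\mathbf q\cdot\mathbf x}$ makes the numerator of (33) linear in $\mathbf q$. The denominator becomes $\boldsymbol\kappa^2+M_Q^2+z(1-z)\mathbf q^2$. This is the form (11).

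The scalar product of two of these wave functions involves

$$\int_0^1\frac{D_0\,dz}{\big(zD_0+(1-z)D_{\mathbf q}\big)\big(zD_0+(1-z)D_{\mathbf q'}\big)}=\frac{\log(D_{\mathbf q}/D_{\mathbf q'})}{D_{\mathbf q}-D_{\mathbf q'}}.$$

Its integral over $\boldsymbol\kappa$ depends only on $\mathbf q-\mathbf q'$, as (15) requires. The constant logarithmic divergence is the one absorbed in $f_\pi^2$.

Finally, differentiating (33) gives

$$X=Y=\frac{N_c}{6\pi^2f_\pi^2},\qquad\langle x_i\Omega\,|\,y_j\Omega\rangle=\frac Y4\,(\delta_{ij}-i\epsilon_{ij}).$$

Through (17) and (31), these reproduce both couplings in (3) and the anomaly coefficient (30). The example saturates (32).

&nbsp;

**7.** The result has three limitations.

a) It rests on assumptions i)–iii). They are standard expectations for large-$N_c$ QCD, but I have not derived them from the QCD Lagrangian.

b) It concerns the terms of order $N_c$ in the chiral limit. At the next order, states with additional quark pairs invalidate (9), and the couplings acquire chiral logarithms.

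c) The constants are not optimal. The example shows that an argument based on (11), (16) and (31) cannot lower $40/3$ below $2$, or raise $1/400\pi^2$ above $1/96\pi^2$. I have not proved Sannino's conjecture with its original constant. Equation (6) falls short of it by a factor $25/6$.

&nbsp;

**8.** The phenomenological values and the usual models satisfy (5) and (6) with room to spare, as Table 1 shows. The inequalities are more informative for theories on which there are no data.

The proof uses neither the mass of the lightest resonance nor a scale at which perturbation theory sets in. It applies to any large-$N_c$ gauge theory with a fixed number of massless fundamental flavours which obeys i)–iii), however slowly its coupling runs. In no such theory can the vector and axial sums in (4) cancel. Their difference is at least 24 per cent of the value given by the free quark loop.

&nbsp;

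**Table 1:** The couplings for $N_c=3$, in units of $10^{-3}$. The VMD entries are $L_9=f_\pi^2/2M_\rho^2$ and $L_{10}=-3f_\pi^2/8M_\rho^2$ [6]. The ENJL and phenomenological entries are those quoted in ref. [1]. The latter refer to the scale $M_\rho$.

| | $L_9$ | $-L_{10}$ | $-L_9/L_{10}$ |
|---|---|---|---|
| Quark loop, eq. (3) | 6.3 | 3.2 | 2 |
| VMD | 7.3 | 5.5 | 1.3 |
| ENJL | 7.1 | 5.9 | 1.2 |
| Phenomenology | $6.9\pm0.7$ | $5.5\pm0.7$ | 1.3 |
| Eqs. (5) and (6) | | $\ge0.759$ | $\le40/3$ |

&nbsp;
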